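# The Rank of the Abelian Sandpile Group in Three and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sandpile group $G$ of an $L\times L$ square has rank (least number of generators) $g=L$. We study $g$ for the cube of side $L$ in every dimension $D\ge3$. We obtain an explicit formula for the $p$-rank of $G$, with an error term uniform in the prime $p$, and hence a formula for $g$. It shows that $g$ is governed by the least primes congruent to $\pm1$ modulo the large divisors of $2(L+1)$. The formula gives $g$ asymptotically for a positive proportion of all $L$ when $D\ge3$, and for almost all $L$ when $D$ exceeds an absolute constant. We also find $g$ exactly when $L+1$ is a large power of two, and for almost all prime values of $L+1$. In the latter case $g=\lceil 3L^2/16\rceil$ in three dimensions.

## 1. Introduction

Sandpile automata were introduced by Bak, Tang and Wiesenfeld [1] as models of self-organized criticality. Dhar [2] showed that their particle addition operators generate a finite abelian group $G$. Dhar, Ruelle, Sen and Verma [3] took up its canonical decomposition $G=Z_{d_1}\times\cdots\times Z_{d_g}$, in which $g$ is the number of toppling invariants needed to label the recurrent configurations. They proved that $g=L$ for the $L\times L$ square.

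The planar problem has since been settled. Akyar, Delchev, Lupercio, Serrano and Shkolnikov [4] determined the elementary divisors of every rectangle at every prime, and He [5] gave another proof at the prime two. These papers rest on a presentation of $G$ by polynomials in one variable, which is special to two dimensions. For a cube of side $L$ in dimension $D\ge3$, the argument of [3] gives $g\le L^{D-1}$. We know of no earlier determination of the true size of $g$.

In this paper we find that the mechanism changes above two dimensions. On the square the rank is always attained at the prime 2. On the cube all primes compete, and the one that wins depends on $L$. The $p$-rank must therefore be estimated uniformly in $p$, from $p=2$ up to primes exponentially large in $L$.

Several of our tools come from elsewhere. Ranks of grid matrices modulo $p$ have long been studied through Chebyshev polynomials [6]. Silverman [7] observed that orders related to $p^j-1$ produce unusually many torsion points on curves in characteristic $p$. To show that nothing else produces a large rank, we adapt the sum-product method of Bourgain, Katz and Tao [8] and of Bourgain, Glibichuk and Konyagin [9], which Bourgain extended to finite rings [10].

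The paper is organized as follows. Section 2 reduces the $p$-rank to a counting problem, and section 3 states the results. In section 4 we solve the counting problem in the presence of a suitable subfield. In section 5 we show that such a subfield exists whenever the count is large. Section 6 compares the different primes. Section 7 discusses what remains open and settles a question of [3] on the period of a deterministic sandpile. Three appendices contain the longer arguments.

## 2. Preliminaries and notation

The sites are $\{1,\dots,L\}^D$, with open boundaries. The toppling matrix $\Delta$ has diagonal entries $2D$, and entries $-1$ between nearest neighbours. The group $G$ is the cokernel of $\Delta$, and

$$g=\max_p r_p,\qquad r_p=\dim_{\mathbb F_p}G/pG. \tag{2.1}$$

We put $n=L+1$ and $N=2n$. Throughout, $D\ge3$ is fixed. The constants in $O(\cdot)$ and $\ll$ may depend on $D$, but not on $L$ or $p$. "Almost all" means all outside a set of density zero.

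An end site of a chain of $L$ sites generates $\mathbb Z^L$ under the adjacency matrix. The characteristic polynomial $U$ of that matrix satisfies $U(u+u^{-1})=(u^n-u^{-n})/(u-u^{-1})$. Taking tensor products, as in [4] for $D=2$, gives

$$G\simeq\mathbb Z[x_1,\dots,x_D]\big/\big(U(x_1),\dots,U(x_D),\ x_1+\dots+x_D-2D\big). \tag{2.2}$$

Eliminating $x_1$ shows that $g\le L^{D-1}$.

Fix a prime $p$ and write

$$N=qm,\qquad q\text{ a power of }p\text{ (possibly 1)},\quad p\nmid m. \tag{2.3}$$

Let $K$ be the algebraic closure of $\mathbb F_p$, and $\Gamma$ the group of $m$-th roots of unity in $K$. Let $\mu$ be the law of $u+u^{-1}$ for $u$ uniform in $\Gamma$. We write $\mu_k$ for its $k$-fold additive convolution, and $s_k=\max_x\mu_k(x)$. Then $2/m\ge s_1\ge s_2\ge\cdots$.

Over $K$ we have $u^{L}U(u+u^{-1})=(u^m-1)^q/(u^2-1)$. Let $a(x)$ be the multiplicity of $x$ as a root of $U$. It vanishes outside the support of $\mu$. On that support:

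- if $x\ne\pm2$, then $a(x)=q=n\mu(x)$;
- if $x=\pm2$, then $n\mu(x)=q/2$, while $a(x)=(q-1)/2$ for odd $p$ and $a(x)=q/2-1$ for $p=2$.

Thus $n\mu-a$ is non-negative and has total mass 1.

The ring $G\otimes K$ is a product over the tuples of roots with $x_1+\dots+x_D=2D$. The factor belonging to such a tuple is

$$K[y_1,\dots,y_D]\big/\big(y_1^{a(x_1)},\dots,y_D^{a(x_D)},\ y_1+\dots+y_D\big), \tag{2.4}$$

and has dimension at most $q^{D-1}$. If $a(x_1)=q$, the relation $y_1^q=0$ follows from the others, because raising to the power $q$ is additive. Hence (2.4) has dimension $q^{-1}\prod a(x_i)$, except possibly for the at most $2^D$ tuples with all $x_i=\pm2$.

Replacing $a$ by $n\mu$ increases the sum of the products $\prod a(x_i)$ by at most $Dn^{D-1}s_{D-1}$. Since $q^{D-1}=(n^D/q)(2/m)^D$, we obtain

$$r_p=\frac{n^D}{q}\Big(\mu_D(2D)+O(m^{-2})\Big), \tag{2.5}$$

and also

$$r_p\le\frac{n^D}{q}\,s_D+2^Dq^{D-1}. \tag{2.6}$$

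## 3. The rank of $G$ for a hypercubic lattice

Consider first the $2\times2\times2$ cube. Here $U=x^2-1$, and the eigenvalues of $\Delta$ are $3,5,5,5,7,7,7,9$. The ring (2.2) has odd order, so it splits according to the signs $x_i=\pm1$, and

$$G=Z_{315}\times Z_{105}\times Z_{35}. \tag{3.1}$$

The prime 2 is absent. The rank is attained at 5 and 7, the first primes congruent to $\pm1$ modulo $N=6$.

This is the general pattern. If a power $Q$ of $p$ is congruent to $\pm1$ modulo $m$, then all the numbers $u+u^{-1}$ lie in the field $\mathbb F_Q$, and a sum of $D$ of them should equal $2D$ with probability about $1/Q$. We must also allow a subgroup of $\Gamma$ to behave in this way. For $Q=p,p^2,p^3,\dots$ put

$$m_Q=\max\{\gcd(m,Q-1),\ \gcd(m,Q+1)\},\qquad t_Q=m/m_Q. \tag{3.2}$$

Note that $Q\ge m_Q/2$. Let $w_Q=2$ if $p$ divides $D$ and $t_Q$ is even, and $w_Q=1$ otherwise. Define

$$M_p=\max_Q\ \frac{w_Q}{qQ}\Big(\frac n{t_Q}\Big)^D. \tag{3.3}$$

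**THEOREM 1.** *There are absolute constants $\kappa_0>0$ and $D_0$ with the following property. For all $D\ge3$, all $L$ and all primes $p$,*

$$r_p=M_p+O\big(n^{D-1}m^{-\kappa}\big) \tag{3.4}$$

*with $\kappa=\kappa_0$. If $D\ge D_0$, one may take $\kappa=9/10$. Consequently, if $q_*$ is the largest prime power dividing $N$,*

$$g=\max_pM_p+O\big(n^{D-1}(q_*/N)^{\kappa}\big). \tag{3.5}$$

For most $L$ the main term simplifies. Let $\ell(b)$ be the least prime congruent to $\pm1$ modulo $2b$, and put

$$M^*=\max_{b\mid n}\ \frac{b^D}{\ell(b)}. \tag{3.6}$$

A very large prime factor of $n$ makes a contribution of its own. For an odd prime $p$, let $h_D(p)$ be the number of integer tuples $(i_1,\dots,i_D)$ with

$$0\le i_j\le\frac{p-3}2,\qquad i_1+\dots+i_D\equiv\Big\lfloor\frac{D(p-3)}4\Big\rfloor\pmod p. \tag{3.7}$$

In particular $h_3(p)=\lceil3(p-1)^2/16\rceil$.

**THEOREM 2.** *(i) Let $D\ge3$. For almost all $L$,*

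$$g=M^*+O(L^{D-1}/\log^2L). \tag{3.8}$$

*The sides with $g>\lambda L^{D-1}/\log L$ have upper density $O(1/\lambda)$. On a set of sides of positive lower density, $g\sim M^*$ and $g$ has order $L^{D-1}/\log L$.*

*(ii) Let $D\ge D_0$, and let $P$ be the largest prime factor of $L+1$. For almost all $L$,*

$$g=\big(1+O(L^{-1/100})\big)\max\{M^*,\,h_D(P)\}. \tag{3.9}$$

For two families of sides the rank can be given exactly.

**THEOREM 3.** *Let $D\ge3$, and let $L$ be sufficiently large in terms of $D$.*

*(i) If $n=L+1$ is a power of two, then $g=\lceil L^D/(L+1)\rceil$.*

*(ii) If $n$ is prime and none of the numbers $jn\pm1$, $1\le j\le2^D$, is a prime power, then $g=h_D(n)$. Only $O(X/\log^2X)$ primes $n\le X$ fail this condition.*

*(iii) If $D=3$ and $n$ is prime, then $g=\lceil3L^2/16\rceil$ if and only if none of $n\pm1$, $2n\pm1$, $4n\pm1$ is a prime power.*

At $D=2$ the expression in (i) reduces to the value $L$ found in [3].

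## 4. Counting solutions with the help of a subfield

We show here that, for every power $Q$ of $p$,

$$\mu_D(2D)=\frac{w_Q}{t_Q^D\,Q}+O\big(m_Q^{-2}+Q^{D/2-1}m_Q^{1-D}\big). \tag{4.1}$$

Let $F=\mathbb F_Q$. Choose $\sigma=\pm1$ so that $\Gamma_0=\{u\in\Gamma:u^Q=u^\sigma\}$ has order $m_Q$. Put

$$E=F\times F\quad(\sigma=1),\qquad E=\{(z,z^Q):z\in\mathbb F_{Q^2}\}\quad(\sigma=-1).$$

In both cases $E$ is a plane over $F$ that contains $(u,u^{-1})$ for all $u\in\Gamma_0$.

Let $\psi$ be a nontrivial additive character of $E$, and $\chi$ any character of the group $\{u:u^{Q-\sigma}=1\}$. Weil's bound states that the sum of $\chi(u)\psi(u,u^{-1})$ over this group has modulus at most $2\sqrt Q$ (see [11] for $\sigma=1$ and [12] for $\sigma=-1$). Averaging over the $\chi$ that are trivial on $\Gamma_0$ gives

$$\Big|\sum_{u\in\Gamma_0}\psi(u,u^{-1})\Big|\le2\sqrt Q. \tag{4.2}$$

For a coset $v\Gamma_0$ in $\Gamma$, let $V$ be the image of $E$ under the $F$-linear map $(z,z')\mapsto vz+v^{-1}z'$. It contains $u+u^{-1}$ for every $u$ in the coset. A nonzero vector in the kernel gives $v^2=-z'/z$, which forces $v^2\in\Gamma_0$. There are thus three cases.

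- If $v\in\Gamma_0$, then $V=F$.
- If $v\notin\Gamma_0$ and $v^2\in\Gamma_0$, then $p$ is odd, $v^Q=-v^\sigma$, and $V$ is the line $F'=\{x:x^Q=-x\}$. There is one such coset if $t_Q$ is even, and none otherwise.
- If $v^2\notin\Gamma_0$, then $V$ is a plane.

Now condition on the cosets containing $u_1,\dots,u_D$, and call the corresponding spaces $V_1,\dots,V_D$. Write the conditional law of $u_i+u_i^{-1}$ as $\alpha_i=\lambda_i+\rho_i$, where $\lambda_i$ is uniform on $V_i$. Take Fourier transforms on a finite field containing all these spaces.

The transform $\hat\rho_i$ vanishes at the characters that are trivial on $V_i$, and equals $\hat\alpha_i$ at the others. So $|\hat\rho_i|\le2\sqrt Q/m_Q$ by (4.2). By Parseval's identity, the mean of $|\hat\rho_i|^2$ is at most $\sum_x\alpha_i(x)^2\le2/m_Q$. Therefore

$$|\rho_1*\dots*\rho_D|\ll Q^{D/2-1}m_Q^{1-D}. \tag{4.3}$$

Suppose that all the $V_i$ are the same line. Then $\lambda_i*\rho_j=0$, so the conditional law of the sum is uniform on that line, up to (4.3). Each of the one or two lines arises in this way with probability $t_Q^{-D}$. The point $2D$ always lies in $F$, and it lies in $F'$ exactly when $p\mid D$. This gives the main term of (4.1).

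For any other choice of cosets, expand $\alpha_1*\dots*\alpha_D$. We claim that each term containing some $\lambda_j$ is $O(m_Q^{-2})$. Every factor has total variation at most 2, so it is enough to bound one factor or the convolution of two.

If $V_j$ is a plane, then $\lambda_j\le Q^{-2}$. If $V_j$ is a line, some $V_i$ is not contained in it. A translate of $V_j$ then has $\lambda_i$-mass at most $1/Q$. Its preimage in $E$ lies in an affine line, which meets the conic $zz'=1$ at most twice, so its $\alpha_i$-mass is at most $2/m_Q$. The convolution of $\lambda_j$ with the $i$-th factor is therefore $O(1/(Qm_Q))$. This proves the claim, and with it (4.1).

## 5. Many solutions force a subfield

The measure $\mu$ has no useful multiplicative symmetry, but it is the projection of a measure that has one. In the ring $K\times K$, let $\nu$ be uniform on the multiplicative group

$$H=\{(u,u^{-1}):u\in\Gamma\}.$$

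Its additive convolution powers $\nu_k$ are invariant under multiplication by $H$. Put $f_k=\sum_z\nu_k(z)^2$. The following is proved in Appendix A.

**LEMMA 1.** *Given $C,\delta>0$, there is $k\ge2$ such that the following holds for all large $m$, uniformly in $p$. If $f_k\ge m^{-C}$, then some power $Q$ of $p$ satisfies $t_Q\le m^\delta$ and $Q^2\le m^\delta/f_k$.*

We transfer this to $\mu$ by the following inequality. If $B\subset K$ is finite and $\beta=\mu_k(B)\ge4/m$, then

$$f_k\ge\frac{\beta^4}{4|B|^2}. \tag{5.1}$$

To see this, let $(z,z')$ have law $\nu_k$. By invariance, each of the $m$ events $\{vz+v^{-1}z'\in B\}$, $v\in\Gamma$, has probability $\beta$. By Cauchy–Schwarz, the probabilities of their pairwise intersections add up to at least $m^2\beta^2$. The pairs with $v'=\pm v$ contribute at most $2m\beta\le m^2\beta^2/2$.

Some pair with $v'\ne\pm v$ therefore has an intersection of probability at least $\beta^2/2$. The two linear forms are independent, so this intersection has at most $|B|^2$ points. A second use of Cauchy–Schwarz gives (5.1).

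**LEMMA 2.** *Let $0<\delta<1$. The following hold for all large $m$, uniformly in $p$.*

*(a) There is $\kappa=\kappa(\delta)\in(0,\delta]$ such that, if $s_3\ge m^{-1-\kappa}$, then some $Q$ has $t_Q\le m^\delta$ and $Q\le m^{1+\delta}$.*

*(b) For each $C$ there is $D_1(C,\delta)$ such that, if $D\ge D_1$ and $s_D\ge m^{-C}$, then some $Q$ has $t_Q\le m^\delta$ and $Q\le m^\delta/s_D$.*

*Proof.* (a) Take $k$ from Lemma 1 with $C=3$, and let $\kappa=\delta/(13k)$. Write $\langle\cdot\rangle$ for the mean over the additive characters of a finite field containing $\Gamma$. We have $s_3\le\langle|\hat\mu|^3\rangle$ and $\langle|\hat\mu|^2\rangle\le2/m$. Hölder's inequality gives

$$\sum_x\mu_k(x)^2=\langle|\hat\mu|^{2k}\rangle\ge\frac{2\tau}m,\qquad \tau=(2m^\kappa)^{-(2k-2)}.$$

Let $B=\{x:\mu_k(x)\ge\tau/m\}$, so that $|B|\le m/\tau$. Since $\mu_k\le2/m$, we have $\mu_k(B)\ge\tau/2$. By (5.1), $f_k\ge\tau^6/(64m^2)\ge m^{-2-\delta}$ for large $m$. Now apply Lemma 1.

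(b) Take $k$ from Lemma 1 with $2C+1$ in place of $C$. Fix an integer $l>4C/\delta$, and put $D_1=kl$ and $s=s_{kl}\ge s_D$. Let $B=\{x:\mu_k(x)\ge s/(2l)\}$, so that $|B|\le2l/s$.

Consider a sum of $l$ independent variables of law $\mu_k$. The probability that it takes a given value while a given summand lies outside $B$ is at most $s/(2l)$. Hence $s\le s/2+\mu_k(B)^l$. By (5.1),

$$f_k\ge\frac{(s/2)^{4/l}s^2}{16l^2}\ge s^2m^{-\delta}$$

for large $m$, and Lemma 1 applies again. ∎

We can now prove Theorem 1. For bounded $m$, both $r_p$ and $M_p$ are $O(n^{D-1})$, so we may take $m$ large. Put $W=\max_Qw_Qt_Q^{-D}Q^{-1}$. Since $n^D/q=n^{D-1}m/2$, it suffices by (2.5) to show that

$$\mu_D(2D)=W+O(m^{-1-\kappa}). \tag{5.2}$$

Let $\delta=1/100$, and take $\kappa_0$ from Lemma 2(a). Let $D_0=\max\{101,\,D_1(200,10^{-3})\}$. Call $Q$ *admissible* if $t_Q\le2m^\delta$ and $Q\le2m^{1+\kappa+\delta}$. For such $Q$ the error in (4.1) is

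$$\ll m^{-2+2\delta}+m^{(1+\kappa+\delta)(D/2-1)-(1-\delta)(D-1)}.$$

The last exponent is at most $-1.47$ when $\kappa=\kappa_0$ and $D\ge3$. It equals $-0.035D-0.92$ when $\kappa=9/10$. In both cases of the theorem, the error is thus $O(m^{-1-\kappa})$.

If $\mu_D(2D)\ge m^{-1-\kappa}$, Lemma 2 supplies an admissible $Q$, and (4.1) gives $\mu_D(2D)\le W+O(m^{-1-\kappa})$. Otherwise this inequality is trivial.

If $W\ge m^{-1-\kappa}$, the maximizing $Q$ has $t_Q^DQ\le2m^{1+\kappa}$. Since $Q\ge m/(2t_Q)$, this implies $t_Q^{D-1}\le4m^\kappa$. So $Q$ is admissible, and (4.1) gives $W\le\mu_D(2D)+O(m^{-1-\kappa})$. Otherwise this too is trivial. This proves (5.2) and Theorem 1.

## 6. Comparing the primes

We begin with Theorem 2. Let $X<n\le2X$, with $X$ large. We may discard $o(X)$ values of $n$. We use the fact that an integer of size $X^{O(1)}$ has $X^{o(1)}$ divisors.

**Primes not dividing $N$.** Here $q=1$. Each term of (3.3) has the form $w_Qb^D/Q$, where $b=n/t_Q$ divides $n$ and $Q\equiv\pm1\pmod{2b}$. If this term exceeds $n^{D-1-\kappa}$, then $t_Q^DQ\le2n^{1+\kappa}$. Since $Q\ge b$, it follows that

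$$Q\le2n^{1.9},\qquad t_Q\le2n^{0.01}. \tag{6.1}$$

There are $O(X^{0.95})$ such $Q$ that are not prime. As $n=t_Qb$ with $b\mid Q\mp1$, they account for at most $X^{0.96+o(1)}$ values of $n$, which we discard. If $Q$ is prime, then $Q\ge b>D$, so $w_Q=1$ and the term is at most $M^*$.

Conversely, suppose that $M^*>n^{D-1-\kappa}$ is attained at $b$. As before $n/b\le2n^{0.01}$, so $\ell(b)>n/b$. Thus $\ell(b)$ does not divide $N$, and $M_{\ell(b)}\ge M^*$. Theorem 1 now gives, for almost all $n$,

$$\max_{p\nmid N}r_p=M^*+O(n^{D-1-\kappa}). \tag{6.2}$$

**Primes dividing $N$, for $D\ge3$.** Discard the $n$ for which some $p$ has $m\le(\log X)^{2/\kappa_0}$. By Chebyshev's bound for the number of prime powers, there are $O(X\log\log X/\log X)$ of them. For the other $n$, the error in (3.4) is $O(n^{D-1}/\log^2X)$.

A term of $M_p$ exceeding $n^{D-1}/\log^2X$ requires $t_Q^DQ\le m\log^2X$. Then $Q\mp1=jm/t_Q$, where $j$ and $t_Q$ are $O(\log^2X)$. Moreover $p^2\le qQ\ll X\log^2X$. The data $p,q,Q,j,t_Q$ and the sign determine $n$, so this happens for at most $X^{1/2+o(1)}$ values of $n$.

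Together with (6.2), this proves (3.8). The rest of Theorem 2(i) follows from the estimates for $M^*$ in Appendix C.

**Primes dividing $N$, for $D\ge D_0$.** Suppose first that $m\ge X^{0.01}$, and apply Lemma 2(b) with $C=200$ and $\delta=10^{-3}$. If $s_D\ge m^{-200}$, there is $Q\le m^{201}$ with $t_Q\le m^{0.001}$. We count these $n$ by choosing $q\le4X^{0.99}$, then $Q$, then the divisor $m_Q$ of $Q\mp1$, and then $t_Q$. This gives at most $X^{0.991+o(1)}$ values, which we discard. For the others $s_D<X^{-2}$, and (2.6) with $D\ge101$ gives $r_p\ll n^{D-2}$.

Suppose next that $m<X^{0.01}$. After discarding $O(X^{0.51})$ values of $n$, we have $q=p=P$. By Appendix B, the tuple $(2,\dots,2)$ contributes $h_D(p)$ to $r_p$. Hence

$$r_p=h_D(p)+O\big(p^{D-1}Y(p,m)\big), \tag{6.3}$$

where $Y(p,m)$ counts the tuples in $\Gamma^D$, other than $(1,\dots,1)$, with $\sum(u_i+u_i^{-1})=2D$.

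Form the product of $2D-\sum(\zeta_i+\zeta_i^{-1})$ over all tuples of complex $m$-th roots of unity other than $(1,\dots,1)$. This is a positive integer not exceeding $(4D)^{m^D}$. It is divisible by $p^{Y(p,m)}$, because $p$ is unramified in the $m$-th cyclotomic field. Thus $\sum_{p\nmid m}Y(p,m)\ll m^D$.

For each $m$, only $O(X^{0.91})$ primes can therefore have $Y(p,m)>m^DX^{-0.91}$. We discard the resulting $O(X^{0.92})$ values of $n$. The error in (6.3) is then $O(n^{D-1.9})$.

If no prime has $m<X^{0.01}$, then $h_D(P)\le P^{D-1}\ll n^{D-2}$. Combining these cases with (6.2), we find for almost all $n$

$$g=\max\{M^*,h_D(P)\}+O(n^{D-1.9}). \tag{6.4}$$

Mikawa [13] proved that, for any $\theta>32/17$ and almost all moduli $k$, the least prime congruent to 1 modulo $k$ is $O(k^\theta)$. Since $32/17<1.89$, we have $M^*\ge n^D/\ell(n)\ge n^{D-1.89}$ for almost all $n$. This proves (3.9).

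**The exact values.** We turn to Theorem 3. If $n$ is a power of two, Appendix B gives $r_2=\lceil L^D/n\rceil\sim n^{D-1}$. For odd $p$ we have $m=2n$ and $Q\ge2n/t_Q-1$. A term of $M_p$ is therefore at most $n^D/(2n-1)$ if $t_Q=1$, and at most $2(n/t_Q)^{D-1}\le n^{D-1}/2$ otherwise. By Theorem 1, $r_p\le(\tfrac12+o(1))n^{D-1}$ uniformly over odd $p$. This proves (i).

Let $n>D$ be prime. For $p=n$ the only roots of $U$ are $\pm2$, and the only tuple with sum $2D$ is $(2,\dots,2)$. By Appendix B,

$$r_n=h_D(n)\ge(L/2)^D/n.$$

For $p\ne n$ we have $m\ge n$, so $r_p=M_p+o(n^{D-1})$ uniformly. Each term of $M_p$ is either $O(1)$ or equal to $n^D/(qQ)$ with $Q=jn\pm1$. Here $q=1$ and $j$ is even if $p$ is odd, while $q=2$ and $j$ is odd if $p=2$. Every prime power $jn\pm1$ gives such a term.

Under the hypothesis of (ii), all these terms are at most $(1+o(1))n^{D-1}/(2^D+1)$. Hence $g=r_n$. The number of exceptional primes is bounded by the sieve estimate (C2), since proper prime powers $jn\pm1$ account for only $O(\sqrt X)$ of them.

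For $D=3$ we have $1/6<3/16<1/4$. Another prime therefore beats $r_n$ exactly when some term has $qj\le4$, that is, when $j=1,2$ or $4$. This proves (iii).

## 7. Some related problems

QUESTION 1. Does (3.5) give the asymptotic value of $g$ for almost all $L$ in low dimensions too? For $3\le D<D_0$ we have proved this only for a positive proportion of sides. The missing input concerns primes. If $\ell(n)\le n^{1+o(1)}$, as is generally conjectured, then $\max_pM_p\ge n^{D-1-o(1)}$. Equation (3.5) then gives $g\sim\max_pM_p$ whenever $q_*\le n^{1-\varepsilon}$, for any fixed $\varepsilon>0$. We have not computed $\kappa_0$ or $D_0$, and the proof would give poor values for both.

QUESTION 2. Let $T_L$ be the period of the planar sandpile driven at the centre of the square of side $2L+1$. It was asked in [3] whether $T_L$ equals the largest elementary divisor $d_1^{\rm sym}$ of the group $G_{\rm sym}$. This is the group of integer configurations with the symmetry of the square, taken modulo symmetric topplings. The answer is yes, by the cyclic-vector argument used in [5, 14] for the all-ones configuration.

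Let $e$ be one grain at the centre, so that $T_L$ is the least positive integer for which $T_L\Delta^{-1}e$ is integral. Since $\Delta^{-1}$ preserves symmetry, $e$ has order $T_L$ in $G_{\rm sym}$.

Let $A_1,A_2$ be the adjacency operators in the two directions. Define integer polynomials by $C_i(u+u^{-1})=u^i+u^{-i}$. For $1\le i\le L$, the configuration $C_i(A_1)e$ has one grain at horizontal distance $i$ on each side of the centre, and likewise for $A_2$. So every symmetric configuration is $R(A_1,A_2)e$ for some integer polynomial $R$. This operator commutes with $\Delta^{-1}$, so $T_L$ annihilates $G_{\rm sym}$. Hence $T_L=d_1^{\rm sym}$.

## Appendix A

In this appendix we prove Lemma 1. The scheme is that of [8–10], and the treatment of the quotient set follows Li and Roche-Newton [15]. We use four standard facts about finite nonempty sets in an abelian group [16].

1. (Balog–Szemerédi–Gowers.) If $a+b=c+d$ has at least $|S|^3/J$ solutions in $S$, then some $A\subset S$ has $|A|\ge|S|/(2J)^{O(1)}$ and $|A-A|\le(2J)^{O(1)}|A|$.
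2. (Plünnecke–Ruzsa.) If $|A-A|\le J|A|$, then $|A+A+A-A-A|\le J^5|A|$.
3. (Triangle inequality.) $|A-A'|\,|B|\le|A-B|\,|B-A'|$.
4. (Covering.) $B$ is covered by at most $|A-B|/|A|$ translates of $A-A$.

Let $R=m^\varepsilon$, with $\varepsilon$ to be chosen small. We write $x\lesssim y$ for $x\le(2R)^{c_0}y$, where $c_0$ depends only on $C$. Put $k=2^{\lceil C/\varepsilon\rceil}$.

**A set with small difference set.** The sequence $f_1,f_2,f_4,\dots,f_k$ is non-increasing and lies between $m^{-C}$ and 1. At some step it drops by a factor of at most $R$. So there is $\varphi=\nu_{2^j}$ such that, with $Z=\|\varphi\|_2^{-2}$,

$$Z\le1/f_k\le m^C,\qquad\|\varphi*\varphi\|_2^2\ge1/(RZ). \tag{A1}$$

Let $S=\{z:1/(100RZ)\le\varphi(z)\le100R/Z\}$. This set is $H$-invariant, and $|S|\le100RZ$.

The part of $\varphi$ below this range has $\ell^2$ norm at most $(100RZ)^{-1/2}$. The part above it has $\ell^1$ norm at most $1/(100R)$. By Young's inequality, the restriction $\varphi_S$ of $\varphi$ to $S$ satisfies $\|\varphi_S*\varphi_S\|_2^2\ge1/(4RZ)$. Hence $a+b=c+d$ has $\gtrsim Z^3$ solutions in $S$, and in particular $|S|\gtrsim Z$. Fact 1 gives $A\subset S$ with

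$$Z\lesssim|A|\lesssim Z,\qquad|A-A|\lesssim|A|. \tag{A2}$$

**Multipliers.** For $r\in K\times K$ put $c(r)=|A-rA|/|A|$. By Fact 4, $rA$ is covered by at most $c(r)$ translates of $A-A$. Together with Fact 2, this gives

$$c(r\pm r')\lesssim c(r)c(r'),\qquad c(rr')\lesssim c(r)^2c(r'). \tag{A3}$$

Also $c(0)=1$, $c(1)\lesssim1$, and $c(r^{-1})=c(r)$ when $r$ is invertible.

The sets $hA$, $h\in H$, all lie in $S$. Cauchy–Schwarz therefore gives $\sum_h|A\cap hA|\ge m|A|^2/|S|$. So there is $T\subset H$, with $|T|\gtrsim m$, on which $|A\cap hA|\gtrsim|A|$. Fact 3 with $B=A\cap hA$ shows that

$$c(h)\lesssim1\qquad(h\in T). \tag{A4}$$

On the other hand, there cannot be many such multipliers:

$$\text{if }c(r)\lesssim1\text{ for all }r\in\Sigma,\text{ then }|\Sigma|\lesssim Z. \tag{A5}$$

Indeed, for each $r\in\Sigma$ the equation $a_1-a_2=r(a_3-a_4)$ has at least $|A|^3/c(r)$ solutions in $A$, by Cauchy–Schwarz. The non-invertible elements of $K\times K$ form the two axes. A translate of an axis has $\varphi$-mass at most $1/m$, so it contains at most $100RZ/m$ points of $S$.

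The number of solutions with $a_3-a_4$ non-invertible is therefore $\lesssim|A|^3/m$. For small $\varepsilon$ and large $m$, this is at most half of the total. Every other solution determines $r$. Summing over $r$ gives $|\Sigma||A|^3\lesssim|A|^4$, which is (A5).

**The subfield.** Identify $x\in K$ with $(x,x)$. For $h=(u,u^{-1})$, the element $h+h^{-1}$ is then the scalar $u+u^{-1}$. Put

$$Y_0=\{0,1\}\cup\{h+h^{-1}:h\in T\}\subset K.$$

For small $\varepsilon$ we have $|Y_0|\ge m^{1/2}$. Given $Y_i$, let $F_i$ be the set of quotients $(y_1-y_2)/(y_3-y_4)$ of its elements, with $y_3\ne y_4$.

Suppose that some $\xi$ in $(1+F_i)\cup Y_iF_i$ lies outside $F_i$. We then put $Y_{i+1}=Y_i+\xi Y_i$. This set contains $Y_i$, and it has exactly $|Y_i|^2$ elements because $\xi\notin F_i$.

By (A3) and (A4), $c\lesssim1$ on $Y_i$ and on $F_i$ as long as $i$ is bounded in terms of $C$. For such $i$, (A5) gives $|Y_i|\le m^{C+1}$. But $|Y_i|\ge m^{2^{i-1}}$, so the construction stops after a number of steps bounded in terms of $C$.

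At that stage $F=F_i$ satisfies $1+F=F$, and $yF=F$ for every nonzero $y\in Y_i$. For any product $y$ of such elements, $y+F=y(1+y^{-1}F)=F$. Hence $F$ contains the ring generated by $Y_i$. That ring is a finite field, and it clearly contains $F$. So $F=\mathbb F_Q$ for some $Q$.

For $(u,u^{-1})\in T$ we have $u+u^{-1}\in F$, and so $u^Q=u^{\pm1}$. Thus $|T|\le2m_Q$, which gives $t_Q\lesssim1$.

Finally, choose $h\in T$ that is not a scalar. The set $F+Fh$ has $Q^2$ elements, and $c\lesssim1$ on it. By (A5) and (A1), $Q^2\lesssim1/f_k$. Choosing $\varepsilon$ small in terms of $C$ and $\delta$ proves Lemma 1.

## Appendix B

Here we evaluate two of the rings (2.4). Let $J_a=K[y]/(y^a)$, and let $y$ act on a tensor product as $y\otimes1+1\otimes y$. When all multiplicities equal $a$, the dimension of (2.4) is the number of Jordan blocks of $J_a^{\otimes D}$.

If $e$ is a power of $p$ and $a\le e$, then $J_e\otimes J_a=J_e^{\oplus a}$. This follows from the change of variable $y_1\mapsto y_1+y_2$.

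**Powers of two.** Let $p=2$, and let $n$ be a power of two. The only root of $U$ is 0, and it has multiplicity $L$. Tensoring $0\to J_L\to J_n\to J_1\to0$ with $J_L$ exhibits $J_L\otimes J_L$ as the kernel of a surjection $J_n^{\oplus L}\to J_L$. Therefore $J_L\otimes J_L=J_1\oplus J_n^{\oplus(L-1)}$.

By induction, $J_L^{\otimes D}$ has one block shorter than $n$, and all its other blocks have length $n$. Thus

$$r_2=\lceil L^D/n\rceil. \tag{B1}$$

**Primes.** Let $q=p$ be odd and $a=(p-1)/2$. For $b,c\le p$, the product $J_b\otimes J_c$ consists of blocks of length $p$ and of shorter blocks whose lengths are pairwise distinct [17]. The count below is of the kind made by Han and Monsky in that paper.

Grade each $J_b$ symmetrically about zero, with $y$ of degree one. The product is then self-dual as a graded module, so a block whose length occurs only once is centred at zero. By induction, every block of $J_a^{\otimes D}$ either has length $p$, or is shorter and centred.

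Return to the usual grading by total degree. Each block now contains exactly one basis vector of degree congruent to $\lfloor D(a-1)/2\rfloor$ modulo $p$. The number of blocks is therefore the number $h_D(p)$ of (3.7). No block is longer than $p$, so $h_D(p)\ge a^D/p$.

For $D=3$ only the middle degree contributes. So $h_3(p)$ is the middle coefficient of $(1+y+\dots+y^{a-1})^3$, which is $\lceil3a^2/4\rceil$.

## Appendix C

We estimate $M^*$ for $X<n\le2X$. The arguments are standard, and the lower bound uses the second moment method as in Erdős and Odlyzko [18]. Write $\phi$ for Euler's function. For distinct $j,j'\ll\log y$, the upper bound sieve [19] gives

$$\#\{b\le y:\ jb\pm1\text{ prime}\}\ll\frac j{\phi(j)}\,\frac y{\log y}, \tag{C1}$$

$$\#\{b\le y:\ b\text{ and }jb\pm1\text{ prime}\}\ll\frac j{\phi(j)}\,\frac y{\log^2y}, \tag{C2}$$

$$\#\{b\le y:\ jb+1\text{ and }j'b+1\text{ prime}\}\ll\Big(\frac e{\phi(e)}\Big)^2\frac y{\log^2y}, \tag{C3}$$

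where $e=jj'|j-j'|$. Every fixed power of $j/\phi(j)$ has bounded mean.

Suppose that $M^*>\lambda X^{D-1}/\log X$, with $\lambda\ge1$. Then $n=tb$, and some $2jb\pm1$ is prime with

$$1\le j\le(2/t)^{D-1}\lambda^{-1}\log X.$$

In particular $t\ll\log X$. By (C1), the number of such $n$ is $\ll\sum_tX/(\lambda t^D)\ll X/\lambda$.

For the lower bound, let $\omega(n)$ count the $j\le\log X$ for which $2jn+1$ is prime. The Siegel–Walfisz theorem gives $\sum_n\omega(n)\gg X$. By (C1), (C3) and Hölder's inequality, $\sum_n\omega(n)^2\ll X$. So $\omega(n)>0$ for $\gg X$ values of $n$, and for these

$$M^*\ge n^D/\ell(n)\gg X^{D-1}/\log X.$$

For a large fixed $\lambda$, a positive proportion of the $n$ in $(X,2X]$ satisfy both this bound and $M^*\le\lambda X^{D-1}/\log X$. With (3.8), this completes the proof of Theorem 2(i).
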